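\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{enumerate}[\upshape (i)]}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\ct}{\mathscr T}
\newcommand{\cu}{\mathscr U}
\newcommand{\cv}{\mathscr V}
\newcommand{\ca}{\mathscr A}
\newcommand{\cb}{\mathscr B}
\newcommand{\cc}{\mathscr C}
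\newcommand{\cl}{\mathscr L}
\newcommand{\ch}{\mathscr H}
\newcommand{\cy}{\mathscr Y}
\newcommand{\wy}{\widetilde{\mathscr Y}}
\newcommand{\wH}{\widehat H}
\newcommand{\T}{\Sigma}
\newcommand{\zz}{\mathbb Z}
\newcommand{\la}{\longrightarrow}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\RMod}{R\text{--}\mathrm{Mod}}
\newcommand{\ogen}[1]{\overline{\langle#1\rangle}}
\newcommand{\bgen}[1]{\langle\!\langle#1\rangle\!\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hoco}{Hocolim}
\DeclareMathOperator{\holim}{Holim}

\begin{document}

\title[A short proof of two representability theorems]{A short proof of
the two Brown representability theorems for approximable triangulated
categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ct$ be an approximable triangulated category, linear over a
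noetherian ring $R$, in which the $\Hom$-modules between compact objects
are finite. Neeman proved that the locally finite cohomological functors
on $\ct^c$ are represented by objects of $\ct^-_c$ and that, under a
strong generation hypothesis, so are the locally finite homological
functors on $\ct^b_c$. The finite functors correspond to $\ct^b_c$ and
to $\ct^c$, respectively.

We give a short, self-contained proof of both theorems in their full
generality. The first reduces to a finiteness test for membership in
$\ct^-_c$. For the second we extend the functor to $\ct^+$ and represent
it one truncation at a time. Both arguments rest on the fact that a
filtered system of finite $R$--modules with finite colimit is
essentially constant.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}\label{S0}

A triangulated category $\ct$ with coproducts and a compact generator
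contains, besides the subcategory $\ct^c$ of compact objects, two
intrinsic subcategories $\ct^b_c\subset\ct^-_c$. For the derived category
of a noetherian scheme these are the bounded and the bounded-above
complexes with coherent cohomology. Neeman~\cite{Neeman26} showed that,
under suitable hypotheses, each of $\ct^c$ and $\ct^b_c$ is a category of
functors on the other. This article gives a simpler proof.

We state the result first; the definitions of $\ct^-_c$ and of
approximability are recalled at the end of the introduction. Throughout,
$R$ is a commutative noetherian ring, and a finite module is a finitely
generated one.

\begin{defin}\label{Dfinite}
Let $\cb$ be an $R$--linear triangulated category. An $R$--linear functor
$H:\cb\la\RMod$ (respectively $H:\cb\op\la\RMod$) is \emph{homological}
(respectively \emph{cohomological}) if it turns triangles into long exact
sequences. In either case $H$ is \emph{locally finite} if, for each
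$B\in\cb$, the module $H(\T^iB)$ is finite for all $i$ and zero for
$i\ll0$. It is \emph{finite} if, for each $B$, this module is also zero
for $i\gg0$.
\end{defin}

\begin{theorem}[Neeman {\cite[Theorem~1.4]{Neeman26}}]\label{Tmain}
Let $\ct$ be an approximable $R$--linear triangulated category, having a
compact generator $G$ with $\Hom(G,\T^nG)$ finite for all $n\in\zz$. For
$X\in\ct$ put
\[
\cy(X)=\Hom(-,X)|_{\ct^c}\ ,\qquad\qquad\wy(X)=\Hom(X,-)|_{\ct^b_c}\ .
\]
\be
\item On $\ct^-_c$ the functor $\cy$ is full, with essential image the
locally finite cohomological functors on $\ct^c$. On $\ct^b_c$ it is
fully faithful, with essential image the finite ones.
\item Suppose also that $\ct=\ogen Q_N^{(-\infty,\infty)}$ for some
object $Q\in\ct^b_c$ and some integer $N>0$. Then on $[\ct^-_c]\op$ the
functor $\wy$ is full, with essential image the locally finite
homological functors on $\ct^b_c$. On $[\ct^c]\op$ it is fully faithful,
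with essential image the finite ones.
\ee
\end{theorem}

\begin{example}
The motivating case in~\cite{Neeman26} is $\ct=\mathbf D_{\mathbf{qc}}(X)$
with $X$ proper over $R$, where $\ct^c=\mathbf D^{\mathrm{perf}}(X)$ and
$\ct^b_c=\mathbf D^b_{\mathrm{coh}}(X)$. Part (i) always applies. By a
theorem of Aoki~\cite{Aoki21}, part (ii) applies if $R$ is excellent and
finite-dimensional.
\end{example}

\begin{remark}\label{Rhistory}
For projective schemes over a field, the representability of finite
functors goes back to Bondal and Van den Bergh~\cite[Theorem~A.1]{BvdB03}
and to Rouquier~\cite[Corollary~7.51]{Rouquier08}.

The proof of (i) in~\cite{Neeman26} develops a calculus of approximating
systems and of weak triangles of functors. With it one finds a
representing object $F\in\ct$, and then, by a second inductive
construction, an epimorphism onto $\cy(F)$ from some $\cy(F')$ with
$F'\in\ct^-_c$. Finally the fourth power of the phantom ideal is used to
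exhibit $F$ as a summand of an object of $\ct^-_c$. The proof of (ii)
establishes a series of factorization estimates leading to
$\ct^b_c=\langle Q\rangle_N$, runs the calculus of weak triangles in the
opposite category, and obtains the functor as a summand of some $\wy(F)$.

Later work has extended the theorem in several directions.
Bondarko~\cite{Bondarko22} treats unbounded complexes, Manali
Rahul~\cite{ManaliRahul25} replaces the {\it t}--structure by a more
general metric, and Chen, Sun and Zhang~\cite{CSZ26} prove a
Brown--Comenetz dual version. Modoi~\cite[Section~4]{Modoi24} shows that
representability by \emph{some} object of $\ct$, and the fullness of
$\cy$, need no approximability. The hard part of (i) is therefore to place
the representing object in $\ct^-_c$.
\end{remark}

\begin{remark}\label{Rplan}
Our proof has two main steps. The first is Proposition~\ref{Pcriterion}:
an object $X$ lies in $\ct^-_c$ exactly when the modules $\Hom(G,\T^jX)$
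are finite and vanish for $j\gg0$. We prove this directly, by attaching
finitely many cells at a time and observing that the process must make
progress at a finite stage. Part (i) follows in a few lines.

The second is Lemma~\ref{Ltruncated}. A homological functor on $\ct^b_c$
is a filtered colimit of representable functors, and this colimit makes
sense on all of $\ct$. We show that it is essentially constant on
$\ct^{\geq-m}$, hence representable there. The representing objects form a
Postnikov tower, whose homotopy limit is the object sought in (ii).

No weak triangles, phantom ideals or factorization estimates are needed,
and we never have to know that $Q$ generates $\ct^b_c$. The thickness of
$\ct^-_c$ comes out as a by-product. The only results we quote without
proof are the standard ones in Reminders~\ref{Rnotation}
and~\ref{Rstandard}.
\end{remark}

\begin{remark}\label{Rcredit}
Several ingredients are borrowed. Essentially constant systems go back to
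\cite[Expos\'e~I]{SGA4}, and sequences of this kind were used to prove
representability in \cite{BvdB03} and \cite[Section~4]{Rouquier08}. The
existence part of Proposition~\ref{Prep} is in the same tradition; compare
also \cite{Neeman26,Modoi24}. The statement of
Proposition~\ref{Pcriterion} is implicit in~\cite{Neeman26}, where it
emerges at the end of the proof of (i); for projective schemes see also
\cite[Theorem~1.5]{Bondarko22}. Lemma~\ref{Lcompare} is known from
\cite{Neeman26} and \cite[Lemma~3.9]{BNP23}. Versions of
Lemmas~\ref{Literate} and~\ref{Lplus} and of Proposition~\ref{Pcompact}
are in~\cite{Neeman26}, as are the convergence of Postnikov towers and the
idea of identifying a coproduct of shifts of $Q$ with a product. The ghost
lemma used in Lemma~\ref{Lplus} is due to Kelly~\cite{Kelly65}; see also
Christensen~\cite{Christensen98}. We prove all of these in the form we
need.
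\end{remark}

It remains to recall the definitions.

\begin{reminder}\label{Rnotation}
Let $\ct$ be a triangulated category with coproducts. Subcategories are
always full and replete. We write $X^{(J)}$ for the coproduct of copies of
$X$ indexed by a set $J$.
\be
\item The subcategory $\ca\star\cb$ consists of the objects $Y$ admitting
a triangle $X\la Y\la Z$ with $X\in\ca$ and $Z\in\cb$. By the octahedral
axiom $\star$ is associative.
\item Let $I\subset\zz$ be an interval, and let $\ca$ be the class of
coproducts of objects $\T^{-i}X$ with $i\in I$. Then $\ogen X_n^I$
consists of the direct summands of objects of $\ca\star\cdots\star\ca$,
with $n$ factors.
\item We write $\bgen X$ for the smallest thick subcategory containing
$X^{(J)}$ for every set $J$. It contains $\ogen X_n^I$ whenever $I$ is
finite.
\item A \emph{compact generator} is a compact object $G$ such that
$\Hom(\T^iG,X)=0$ for all $i$ implies $X=0$. In this case $\ct^c$ is the
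thick subcategory generated by $G$, see \cite[Theorem~2.1]{Neeman96}. In
particular $\ct^c$ is essentially small.
\item A compact generator $G$ determines a {\it t}--structure
$(\ct^{\leq0},\ct^{\geq0})$ with
\[
\ct^{\geq0}=\{X\in\ct\mid\Hom(G,\T^jX)=0\text{ for all }j<0\},
\]
see \cite[Theorem~A.1]{AJS03}. Clearly $G\in\ct^{\leq0}$, and both
$\ct^{\leq0}$ and $\ct^{\geq0}$ are closed under coproducts.
\ee
\end{reminder}

\begin{defin}
With the {\it t}--structure of Reminder~\ref{Rnotation}(v), put
$\ct^-=\bigcup_m\ct^{\leq m}$ and $\ct^+=\bigcup_m\ct^{\geq-m}$, and
\[
\ct^-_c=\bigcap_{m>0}\big(\ct^c\star\ct^{\leq-m}\big),\qquad\qquad
\ct^b_c=\ct^-_c\cap\ct^-\cap\ct^+ .
\]
\end{defin}

By Reminder~\ref{Rnotation}(iv), the aisle determined by one compact
generator lies in a shift of the aisle determined by any other. Hence
these four subcategories do not depend on $G$.

\begin{defin}[{\cite[Definition~1.25]{Neeman26}}]\label{Dapprox}
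A triangulated category $\ct$ with coproducts is \emph{approximable} if it
has a compact generator $G$ and a {\it t}--structure
$(\cu^{\leq0},\cu^{\geq0})$ such that, for some integer $A>0$,
\be
\item $\T^AG\in\cu^{\leq0}$ and $\Hom(\T^{-A}G,\cu^{\leq0})=0$;
\item $\cu^{\leq0}\subset\ogen G_A^{[-A,A]}\star\cu^{\leq-1}$.
\ee
\end{defin}

\section{Basics}\label{S1}

\begin{reminder}\label{Rstandard}
Let $\ct$ have coproducts and a compact generator.
\be
\item The category $\ct$ has products, by Brown representability
\cite[Theorem~3.1]{Neeman96}. Idempotents split in $\ct$, by
\cite[Proposition~3.2]{BN93}.
\item For a sequence $X_0\la X_1\la\cdots$ and a compact $K$ we have
$\Hom(K,\hoco X_n)=\colim\Hom(K,X_n)$, see \cite[Lemma~2.8]{Neeman96}.
\item The triangles defining homotopy (co)limits show that
$\Hom(\hoco X_n,Y)\la\lim\Hom(X_n,Y)$ is onto, and that
$\Hom(Y,\holim Z_m)\la\lim\Hom(Y,Z_m)$ is onto with kernel
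$\lim^1\Hom(\T Y,Z_m)$.
\item Let $(\cu^{\leq0},\cu^{\geq0})$ be a {\it t}--structure with
cohomology functors $\ch^k$, and suppose
$\bigcap_n\cu^{\leq n}=0=\bigcap_n\cu^{\geq n}$. Then $X\in\cu^{\leq0}$ if
$\ch^k(X)=0$ for all $k>0$, and $X\in\cu^{\geq0}$ if $\ch^k(X)=0$ for all
$k<0$. See \cite[Proposition~1.3.7]{BBD82}.
\ee
\end{reminder}

\begin{defin}\label{Dconstant}
A \emph{system} $M=(M_\alpha)$ is a functor from a fixed small filtered
category to $\RMod$. It is \emph{null} if, for every $\alpha$, some arrow
$\alpha\to\beta$ induces the zero map $M_\alpha\la M_\beta$. It is
\emph{essentially constant} if
\begin{enumerate}[\upshape (a)]
\item for some $\alpha$ the map $M_\alpha\la\colim M$ is onto, and
\item for every $\alpha$, some arrow $\alpha\to\beta$ annihilates the
kernel of $M_\alpha\la\colim M$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{Lsystems}
The following hold.
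\be
\item The null systems are closed under subobjects, quotients and
extensions.
\item If $M$ is essentially constant, then so are $M^{(J)}$ and every
direct summand of $M$. If, in an exact sequence of five systems, the outer
four are essentially constant, then so is the middle one.
\item If $\colim M$ and all the $M_\alpha$ are finite, then $M$ is
essentially constant. If moreover $\colim M=0$, then $M$ is null.
\ee
\end{lemma}

\begin{proof}
In (i), for an extension, first follow an arrow annihilating the quotient
and then one annihilating the subsystem. The rest of (i) and the first
sentence of (ii) are immediate.

Conditions (a) and (b) say that the map from $M$ to the constant system
$\colim M$ has null cokernel and null kernel. In other words it is
invertible in the Serre quotient of the category of systems by the null
ones. Filtered colimits are exact, so the five lemma in this quotient
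proves the rest of (ii).

For (iii), note that $\colim M$ and the kernels in (b) are finitely
generated, because $R$ is noetherian.
\end{proof}

\begin{reminder}\label{Relements}
Let $H$ be a cohomological functor on an essentially small triangulated
category $\cb$. Consider the pairs $\alpha=(B_\alpha,x_\alpha)$, with
$B_\alpha$ in a skeleton of $\cb$ and $x_\alpha\in H(B_\alpha)$. An arrow
$\alpha\to\beta$ is a map $f:B_\alpha\la B_\beta$ with
$H(f)x_\beta=x_\alpha$. This category is filtered: two objects map to
their direct sum, and if $f,g:\alpha\to\beta$ are parallel then $x_\beta$
lifts to the cone of $f-g$. Yoneda's lemma gives
\[
H\cong\colim_\alpha\Hom(-,B_\alpha).
\]
Dually, a homological functor on $\cb$ is a filtered colimit
$\colim_\alpha\Hom(B_\alpha,-)$.
\end{reminder}

\section{Approximability and a test for membership in $\ct^-_c$}\label{S2}

\begin{notation}
From now on $\ct$ is as in Theorem~\ref{Tmain}. By
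Reminder~\ref{Rnotation}(iv) the finiteness hypothesis says that
$\Hom(K,K')$ is finite for all $K,K'\in\ct^c$, so it holds for every
compact generator. We fix $G$, $A$ and $(\cu^{\leq0},\cu^{\geq0})$ as in
Definition~\ref{Dapprox}, and put
\[
h^j(X)=\Hom(G,\T^jX),\qquad\qquad c=2A .
\]
A morphism inducing isomorphisms on all the $h^j$ is invertible. Except in
the proof of Lemma~\ref{Lcompare}, truncations and the functors $\ch^k$
refer to the {\it t}--structure $(\ct^{\leq0},\ct^{\geq0})$ determined by
$G$. The truncation map is written $t_m:X\la X^{\geq-m}$.
\end{notation}

\begin{lemma}\label{Lcompare}
We have $\cu^{\leq-A}\subset\ct^{\leq0}\subset\cu^{\leq A}$. Moreover:
\be
\item If $X\in\ct^{\leq k}$, then $h^j(X)=0$ for all $j\geq k+c$.
\item If $h^j(X)=0$ for all $j>k-c$, then $X\in\ct^{\leq k}$.
\ee
\end{lemma}

\begin{proof}
In this proof truncations and cohomology refer to
$(\cu^{\leq0},\cu^{\geq0})$. Definition~\ref{Dapprox}(i) gives
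\begin{equation}\label{Eeasy}
h^j(\cu^{\leq0})=0\ \text{ for }j\geq A,\qquad\qquad
h^j(\cu^{\geq0})=0\ \text{ for }j<-A .
\end{equation}
As $G$ is a generator it follows that
$\bigcap_n\cu^{\leq n}=0=\bigcap_n\cu^{\geq n}$.

Suppose $h^j(X)=0$ whenever $|j-k|\leq A$. Choose a triangle
$E\la X^{\leq k}\la D$ with $E\in\ogen G_A^{[k-A,k+A]}$ and
$D\in\cu^{\leq k-1}$. Then $\Hom(E,X)=0$, so the map $X^{\leq k}\la X$
factors through $D$. This map is an isomorphism on $\ch^k$, while
$\ch^k(D)=0$. Hence $\ch^k(X)=0$. Reminder~\ref{Rstandard}(iv) now yields
\begin{equation}\label{Ehard}
\begin{array}{lcl}
h^j(X)=0\text{ for all }j>-A&\Longrightarrow&X\in\cu^{\leq0},\\
h^j(X)=0\text{ for all }j<A&\Longrightarrow&X\in\cu^{\geq0}.
\end{array}
\end{equation}
The second halves of \eqref{Eeasy} and \eqref{Ehard} say that
$\cu^{\geq A}\subset\ct^{\geq0}\subset\cu^{\geq-A}$. Taking left
orthogonals gives $\cu^{\leq-A}\subset\ct^{\leq0}\subset\cu^{\leq A}$. The
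first halves then give (i) and (ii).
\end{proof}

\begin{remark}\label{Rtrunc}
We record three consequences.
\be
\item An object $X$ lies in $\ct^-$ if and only if $h^j(X)=0$ for
$j\gg0$. By the definition of $\ct^{\geq0}$, it lies in $\ct^+$ if and
only if $h^j(X)=0$ for $j\ll0$.
\item The map $h^j(t_m):h^j(X)\la h^j(X^{\geq-m})$ is bijective for
$j\geq c-m$.
\item If $K$ is compact, then $K\in\ct^-$ and $\Hom(K,\ct^{\leq-m})=0$ for
$m\gg0$. Indeed the objects with these properties form a thick subcategory
containing $G$.
\ee
\end{remark}

\begin{lemma}\label{Literate}
Let $\cc\subset\cl$ be triangulated subcategories of $\ct$, and let
$(\cv^{\leq0},\cv^{\geq0})$ be a {\it t}--structure with
$\cl\cap\cv^{\leq0}\subset\cc\star\cv^{\leq-1}$. Then
$\cl\cap\cv^{\leq k}\subset\cc\star\cv^{\leq-m}$ for all $k$ and $m$.
\end{lemma}

\begin{proof}
The cone of a map from an object of $\cc$ to an object of $\cl$ lies in
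$\cl$. Hence
$\cl\cap\cv^{\leq k}\subset\cc\star(\cl\cap\cv^{\leq k-1})$ for all $k$.
Iterate, using $\cc\star\cc=\cc$.
\end{proof}

\begin{corollary}\label{Capprox}
We have $\ct^{\leq0}\subset\bgen G\star\ct^{\leq-1}$.
\end{corollary}

\begin{proof}
Definition~\ref{Dapprox}(ii) lets us apply Lemma~\ref{Literate} with
$\cc=\bgen G$, $\cl=\ct$ and $\cv=\cu$. Together with
Lemma~\ref{Lcompare} this gives
\[
\ct^{\leq0}\subset\cu^{\leq A}\subset\bgen G\star\cu^{\leq-A-1}
\subset\bgen G\star\ct^{\leq-1}.\qedhere
\]
\end{proof}

We come to the first of the two main steps.

\begin{prop}\label{Pcriterion}
An object $X\in\ct$ lies in $\ct^-_c$ if and only if $h^j(X)$ is finite
for all $j$ and zero for $j\gg0$. In particular $\ct^-_c$ and $\ct^b_c$
are thick subcategories of $\ct$.
\end{prop}

\begin{proof}
Let $\cl$ be the thick subcategory of objects all of whose $h^j$ are
finite; it contains $\ct^c$. We must show that $\ct^-_c=\cl\cap\ct^-$.

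If $K\la X\la D$ is a triangle with $K$ compact and $D\in\ct^{\leq-m}$,
then $X\in\ct^-$ and $h^j(X)\cong h^j(K)$ for $j>c-m$. This proves
$\ct^-_c\subset\cl\cap\ct^-$. For the reverse inclusion it suffices, by
Lemma~\ref{Literate}, to show that every $X\in\cl\cap\ct^{\leq0}$ lies in
$\ct^c\star\ct^{\leq-1}$.

Put $D_0=X$. Given $D_n\in\cl\cap\ct^{\leq0}$, choose a triangle
\[
P_n\la D_n\la D_{n+1}
\]
in which $P_n$ is a finite direct sum of objects $\T^iG$ with
$0\leq i\leq n$, and $h^j(P_n)\la h^j(D_n)$ is onto for $-n\leq j\leq0$.
Then $D_{n+1}\in\cl\cap\ct^{\leq0}$, and $h^j(D_n)\la h^j(D_{n+1})$
vanishes for $-n\leq j\leq0$. In the triangle $K_n\la X\la D_n$, the
object $K_n$ is an iterated extension of $P_0,\dots,P_{n-1}$ and so lies
in $\ct^c\cap\ct^{\leq0}$. It is enough to show that $D_n\in\ct^{\leq-1}$
for some $n$.

The object $D=\hoco D_n$ lies in $\ct^{\leq0}$. It also lies in
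$\ct^{\geq1}$, because $h^j(D)=\colim h^j(D_n)=0$ for $j\leq0$. Hence
$D=0$, and $\colim h^j(D_n)=0$ for \emph{every} $j$. By
Lemma~\ref{Lsystems}(iii) the systems $h^j(D_\bullet)$ are null, and
therefore so are the systems
\[
\Hom\big(\T^{-j}G^{(J)},D_\bullet\big)=h^j(D_\bullet)^J .
\]
By Lemma~\ref{Lsystems}(i), the system $\Hom(E,D_\bullet)$ is null for
every $E\in\bgen G$.

Corollary~\ref{Capprox} provides a triangle $E\la X\la X'$ with
$E\in\bgen G$ and $X'\in\ct^{\leq-1}$. By the last paragraph the composite
$E\la X\la D_n$ vanishes for some $n$. Thus $X\la D_n$ factors through
$X'$, and $\ch^0(X)\la\ch^0(D_n)$ is zero. But this map is an epimorphism,
since $\ch^1(K_n)=0$. Hence $\ch^0(D_n)=0$, and $D_n\in\ct^{\leq-1}$.
\end{proof}

\begin{lemma}\label{Lpseudo}
Let $F\in\ct^-_c$ and $m\in\zz$.
\be
\item The functor $\Hom(F,-)$ respects coproducts of objects of
$\ct^{\geq-m}$.
\item The functor $\wy(F)$ is locally finite. If $F$ is compact, it is
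finite.
\item If $f:F\la X$ is a morphism with $X\in\ct^+$ and $\cy(f)=0$, then
$f=0$.
\ee
\end{lemma}

\begin{proof}
Choose a triangle $K\la F\la D$ with $K$ compact and
$D\in\ct^{\leq-m-2}$. Then $\Hom(F,X)\la\Hom(K,X)$ is bijective for all
$X\in\ct^{\geq-m}$. This gives (i) and, as $m$ is arbitrary, (iii).

Let $B\in\ct^b_c$. By Proposition~\ref{Pcriterion} and
Reminder~\ref{Rnotation}(iv), $\Hom(K,\T^iB)$ is finite for every compact
$K$. Taking $m$ large we see that $\Hom(F,\T^iB)$ is finite. It vanishes
for $i\ll0$ because $F\in\ct^-$ and $B\in\ct^+$. If $F$ is compact it also
vanishes for $i\gg0$, by Remark~\ref{Rtrunc}(iii).
\end{proof}

\section{The proof of Theorem~\ref{Tmain}(i)}\label{S3}

Since $\ct^c$ is the thick subcategory generated by $G$, the finiteness
conditions on a cohomological functor on $\ct^c$ can be tested on $G$. As
$\cy(X)(\T^iG)=h^{-i}(X)$, Proposition~\ref{Pcriterion} and
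Remark~\ref{Rtrunc}(i) say that
\begin{equation}\label{Etest}
\begin{array}{lcl}
\cy(X)\text{ is locally finite}&\Longleftrightarrow&X\in\ct^-_c,\\
\cy(X)\text{ is finite}&\Longleftrightarrow&X\in\ct^b_c.
\end{array}
\end{equation}

\begin{prop}\label{Prep}
Let $H$ be a locally finite cohomological functor on $\ct^c$. There is an
object $F\in\ct^-_c$ with $\cy(F)\cong H$ such that, for every $X\in\ct$,
each natural transformation $\cy(F)\la\cy(X)$ is induced by a morphism
$F\la X$.
\end{prop}

\begin{proof}
Write $H=\colim\cy(B_\alpha)$ with $B_\alpha\in\ct^c$, as in
Reminder~\ref{Relements}. For each $i$ the system $\Hom(\T^iG,B_\alpha)$
is essentially constant, by Lemma~\ref{Lsystems}(iii). As the index
category is filtered we may choose arrows
$\alpha_0\to\alpha_1\to\cdots$ such that, with $K_n=B_{\alpha_n}$ and for
all $|i|\leq n$, the map
\[
\Hom(\T^iG,K_n)\la H(\T^iG)
\]
is onto and its kernel is annihilated by $K_n\la K_{n+1}$.

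The map of cohomological functors $\colim\cy(K_n)\la H$ is then bijective
on every $\T^iG$, hence on all of $\ct^c$. For $F=\hoco K_n$ we obtain
$\cy(F)=\colim\cy(K_n)\cong H$, and $F\in\ct^-_c$ by~\eqref{Etest}. By
Yoneda, a natural transformation $\cy(F)\la\cy(X)$ is an element of
$\lim\Hom(K_n,X)$. It lifts to $\Hom(F,X)$ by
Reminder~\ref{Rstandard}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}(i)]
Both essential images are identified by \eqref{Etest} and
Proposition~\ref{Prep}. Let $F'\in\ct^-_c$, and apply the proposition to
$H=\cy(F')$. The isomorphism $\cy(F)\cong\cy(F')$ is induced by a morphism
$F\la F'$, which is invertible because $G$ is a generator. So every
natural transformation $\cy(F')\la\cy(X)$ is induced by a morphism, and
$\cy$ is full on $\ct^-_c$. It is faithful on $\ct^b_c$ by
Lemma~\ref{Lpseudo}(iii).
\end{proof}

\section{Consequences of the hypothesis
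$\ct=\ogen Q_N^{(-\infty,\infty)}$}\label{S4}

\begin{notation}
For the rest of the article we fix $Q\in\ct^b_c$ and $N>0$ as in
Theorem~\ref{Tmain}(ii), and put
\[
W=\bigoplus_{i\leq0}\T^iQ .
\]
The objects $\T^mW^{(J)}$ lie in $\ct^+$. By Lemma~\ref{Lpseudo}(i) there
is an isomorphism, natural in $F\in\ct^-_c$,
\begin{equation}\label{EW}
\Hom\big(F,\T^mW^{(J)}\big)\cong
\Big[\bigoplus_{i\leq m}\Hom(F,\T^iQ)\Big]^{(J)} .
\end{equation}
The module in brackets is finite, by Lemma~\ref{Lpseudo}(ii).
\end{notation}

\begin{lemma}\label{Lplus}
We have $\ct^+=\bgen W$.
\end{lemma}

\begin{proof}
Call a morphism $f$ a \emph{ghost} if $\Hom(\T^iQ,f)=0$ for all $i$. A
composite of $n$ ghosts annihilates every map out of an object
$E\in\ogen Q_n^{(-\infty,\infty)}$. To see this we may pass from $E$ to an
object having it as a summand, and so assume there is a triangle
$P\la E\la E'$ with $P$ a coproduct of shifts of $Q$ and $E'$ an
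$(n-1)$--fold extension of such coproducts. A map out of $E$, followed by
one ghost, vanishes on $P$. It therefore factors through $E'$, and
induction applies. In particular any composite of $N$ ghosts is zero.

Let $X\in\ct^+$. Since $Q\in\ct^-$ there is an $m$ with
$\Hom(\T^iQ,X)=0$ for all $i>m$. With $J=\Hom(\T^mW,X)$, complete the
evaluation map to a triangle
\[
\T^mW^{(J)}\la X\la X_1 .
\]
Then $X_1\in\ct^+$, and $X\la X_1$ is a ghost. Repeating this gives ghosts
$X\la X_1\la\cdots\la X_N$, each with cone in $\bgen W$. The composite
$X\la X_N$ has its cone in $\bgen W$ and is zero. Hence $\T X$ is a direct
summand of this cone, and $X\in\bgen W$. The reverse inclusion holds
because $\ct^+$ is thick.
\end{proof}

\begin{prop}\label{Pcompact}
If $F\in\ct^-_c$ and $\wy(F)$ is finite, then $F$ is compact.
\end{prop}

\begin{proof}
For any sets $J_i$ consider the natural map
\[
P=\bigoplus_{i\in\zz}\T^iQ^{(J_i)}\la\prod_{i\in\zz}\T^iQ^{(J_i)} .
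\]
For fixed $j$, the module $h^j(\T^iQ^{(J_i)})=h^{i+j}(Q)^{(J_i)}$ vanishes
for all but finitely many $i$. So the map is invertible. With
Lemma~\ref{Lpseudo}(i) we obtain
\[
\Hom(F,P)=\prod_{i\in\zz}\Hom(F,\T^iQ)^{(J_i)}
=\bigoplus_{i\in\zz}\Hom(F,\T^iQ)^{(J_i)},
\]
where the second equality holds because $\wy(F)$ is finite.

It follows that $\Hom(F,-)$ respects the coproduct of any family whose
members are coproducts of shifts of $Q$. Coproducts of triangles are
triangles. Hence, by the five lemma and induction on $n$, it respects the
coproduct of any family of $n$--fold extensions of such objects, and then
also of any family of their summands. For $n=N$ this covers all families
in $\ct$.
\end{proof}

\section{The proof of Theorem~\ref{Tmain}(ii)}\label{S5}

\begin{construction}\label{Cextend}
Let $H$ be a locally finite homological functor on $\ct^b_c$. The category
$\ct^b_c$ is triangulated by Proposition~\ref{Pcriterion}, and essentially
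small by Theorem~\ref{Tmain}(i). Reminder~\ref{Relements} expresses $H$ as
a filtered colimit of functors $\Hom(B_\alpha,-)$ with
$B_\alpha\in\ct^b_c$. The formula
\[
\wH(X)=\colim_\alpha\Hom(B_\alpha,X),\qquad X\in\ct,
\]
defines a homological functor on $\ct$ which extends $H$.
\end{construction}

The next lemma is the second main step.

\begin{lemma}\label{Ltruncated}
For each integer $m$, the restriction of $\wH$ to $\ct^{\geq-m}$ is
represented by an object $Z_m\in\ct^{\geq-m}$. This object is a direct
summand of $B^{\geq-m}$ for some $B\in\ct^b_c$.
\end{lemma}

\begin{proof}
We first show that the system $\Hom(B_\alpha,X)$ is essentially constant
for every $X\in\ct^+$. By Lemmas~\ref{Lsystems}(ii) and~\ref{Lplus} it
suffices to treat $X=\T^kW^{(J)}$. By~\eqref{EW} the system is then
$M^{(J)}$, where
\[
M_\alpha=\bigoplus_{i\leq k}\Hom(B_\alpha,\T^iQ),\qquad\qquad
\colim M=\bigoplus_{i\leq k}H(\T^iQ).
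\]
Each $M_\alpha$ is finite, and $\colim M$ is finite because $H$ is locally
finite. Now apply parts (iii) and (ii) of Lemma~\ref{Lsystems}.

Next we show that the indices in Definition~\ref{Dconstant} can be chosen
to work for all $X\in\ct^{\geq-m}$ at once. Suppose that for each $\alpha$
there were an $X_\alpha\in\ct^{\geq-m}$ with
$\Hom(B_\alpha,X_\alpha)\la\wH(X_\alpha)$ not onto. Each $X_\alpha$ is a
summand of $X=\bigoplus_\alpha X_\alpha\in\ct^{\geq-m}$, so condition (a)
would fail for $X$. Hence there is an $\alpha$ such that
\[
p_\alpha:\Hom(B_\alpha,-)\la\wH
\]
is onto on all of $\ct^{\geq-m}$. In the same way, summing one supposed
counterexample for each arrow out of $\alpha$ and using condition (b), we
find an arrow $\alpha\to\beta$ which annihilates the kernel of $p_\alpha$
on all of $\ct^{\geq-m}$.

On $\ct^{\geq-m}$ the map $\Hom(B_\alpha,-)\la\Hom(B_\beta,-)$ therefore
factors as $s\circ p_\alpha$, for some $s:\wH\la\Hom(B_\beta,-)$. We have
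$p_\beta\circ s\circ p_\alpha=p_\alpha$, and hence $p_\beta\circ s=1$.
Thus on $\ct^{\geq-m}$ the functor $\wH$ is a direct summand of
$\Hom(B_\beta,-)=\Hom(B_\beta^{\geq-m},-)$. By Yoneda it corresponds to an
idempotent endomorphism of $B_\beta^{\geq-m}$, and we let $Z_m$ be the
image of this idempotent.
\end{proof}

\begin{prop}\label{Pdualrep}
Every locally finite homological functor $H$ on $\ct^b_c$ is isomorphic to
$\wy(F)$ for some $F\in\ct^-_c$.
\end{prop}

\begin{proof}
Take the objects $Z_m$, $m\geq0$, of Lemma~\ref{Ltruncated}. For
$X\in\ct^{\geq-m}$ we have natural isomorphisms
$\Hom(Z_m,X)\cong\wH(X)\cong\Hom(Z_{m+1},X)$. By Yoneda their composite is
induced by a morphism $Z_{m+1}\la Z_m$, which identifies $Z_m$ with the
truncation $Z_{m+1}^{\geq-m}$. Put $F=\holim Z_m$.

By Remark~\ref{Rtrunc}(ii), the map $h^j(Z_{m+1})\la h^j(Z_m)$ is
bijective for $j\geq c-m$. So each tower $h^j(Z_\bullet)$ is eventually
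constant, and Reminder~\ref{Rstandard}(iii) shows that
\begin{equation}\label{Etower}
h^j(F)\la h^j(Z_m)\quad\text{is bijective for }j\geq c-m .
\end{equation}
In the triangle $Y_m\la F\la Z_m$ we therefore have $h^j(Y_m)=0$ for
$j>c-m$, and Lemma~\ref{Lcompare}(ii) gives $Y_m\in\ct^{\leq2c-m}$. Hence
for any $X\in\ct^+$ and all $m\gg0$
\[
\wH(X)\cong\Hom(Z_m,X)\cong\Hom(F,X).
\]
The composite is independent of $m$ and natural in $X$. Restricting to
$\ct^b_c$ we obtain $H\cong\wy(F)$.

For each $m$ the object $Z_m$ is a summand of $B^{\geq-m}$ for some
$B\in\ct^b_c$. By \eqref{Etower} and Remark~\ref{Rtrunc}(ii), the module
$h^j(F)$ is a summand of $h^j(B)$ for all $j\geq c-m$. Taking $m$ large
shows that each $h^j(F)$ is finite, and taking $m=0$ shows that
$h^j(F)=0$ for $j\gg0$. By Proposition~\ref{Pcriterion} we have
$F\in\ct^-_c$.
\end{proof}

\begin{prop}\label{Pdualfull}
Let $F\in\ct^-_c$ and $X\in\ct$. The map
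\[
\Hom(X,F)\la\Nat\big(\wy(F),\wy(X)\big)
\]
is onto, and it is bijective if $X$ is compact.
\end{prop}

\begin{proof}
Apply Construction~\ref{Cextend} to $H=\wy(F)$, which is locally finite by
Lemma~\ref{Lpseudo}(ii). The indices $\alpha$ are now the maps
$F\la B_\alpha$, and they define a natural transformation
$\wH\la\Hom(F,-)$. It is bijective on $\ct^b_c$, in particular on the
shifts of $Q$. Hence it is bijective on the objects $\T^kW^{(J)}$
by~\eqref{EW}, and on all of $\ct^+$ by Lemma~\ref{Lplus}.

On $\ct^+$, then, the functor $\Hom(F,-)$ is the colimit of the
$\Hom(B_\alpha,-)$. It is also the colimit of the $\Hom(F^{\geq-m},-)$.
Three applications of Yoneda's lemma give
\begin{align*}
\Nat\big(\wy(F),\wy(X)\big)
&\cong{\lim}_\alpha\Hom(X,B_\alpha)\\
&\cong\Nat\big(\Hom(F,-)|_{\ct^+}\,,\,\Hom(X,-)|_{\ct^+}\big)\\
&\cong{\lim}_m\Hom(X,F^{\geq-m}),
\end{align*}
and under these bijections $\wy(f)$ corresponds to the family $(t_mf)_m$.

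The maps $t_m$ lift to a morphism $F\la\holim F^{\geq-m}$. By
Remark~\ref{Rtrunc}(ii) and Reminder~\ref{Rstandard}(iii) it is bijective
on every $h^j$, hence invertible. So
$\Hom(X,F)\la\lim_m\Hom(X,F^{\geq-m})$ is onto, again by
Reminder~\ref{Rstandard}(iii). If $X$ is compact this map is also
injective, by Remark~\ref{Rtrunc}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}(ii)]
By Lemma~\ref{Lpseudo}(ii) and Proposition~\ref{Pdualrep}, the essential
image of $[\ct^-_c]\op$ under $\wy$ consists of the locally finite
homological functors. By Lemma~\ref{Lpseudo}(ii) and
Proposition~\ref{Pcompact}, an object $F\in\ct^-_c$ is compact if and only
if $\wy(F)$ is finite. So the essential image of $[\ct^c]\op$ consists of
the finite homological functors. Finally, Proposition~\ref{Pdualfull}
shows that $\wy$ is full on $[\ct^-_c]\op$ and fully faithful on
$[\ct^c]\op$.
\end{proof}

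\end{document}
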